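\documentclass[reqno,12pt]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bD}{\mathbb D}
\newcommand{\bT}{\mathbb T}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cF}{\mathcal F}
\newcommand{\ol}{\overline}

\title[The Smirnov property in de Branges--Rovnyak spaces]{The Smirnov property and its failure in de Branges--Rovnyak spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

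\begin{abstract}
If $b$ is rational and not inner, every function in the de Branges--Rovnyak space $\cH(b)$ is a quotient of two multipliers with a cyclic denominator. We show that this property fails for general non-extreme $b$. When $1-|b|^2$ vanishes at finitely many points and to finite order, we characterize it by Ahern--Clark sums of the inner factor of $b$, and deduce a $0-1$ law for random inner factors. For every non-extreme $b$, a singular continuous part in a Clark measure is an obstruction. We also obtain a complete criterion for $b=(1+\Theta)/2$ with $\Theta$ inner.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cH$ be a reproducing kernel Hilbert space of holomorphic functions on the unit disk $\bD$, and let $\cM(\cH)$ be its multiplier algebra. A multiplier $\varphi$ is \textit{cyclic} if $\varphi\cH$ is dense in $\cH$. The \textit{Smirnov class} of $\cH$ is
\[
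N^+(\cH):=\{\chi/\varphi:\ \chi,\varphi\in\cM(\cH),\ \varphi\text{ cyclic}\},
\]
and $\cH$ has the \textit{Smirnov property} if $\cH\subset N^+(\cH)$. This property is unchanged by passing to an equivalent norm.

For the Hardy space $H^2$ it is the classical fact that every function is a quotient of two bounded functions with an outer denominator. Alpay, Bolotnikov and Kaptano\u{g}lu \cite{ABK} proved its analogue in the Drury--Arveson space. Aleman, Hartz, McCarthy and Richter \cite{AHMR} then obtained it for all spaces with a normalized complete Pick kernel. By \cite{Sh}, these include the harmonically weighted Dirichlet spaces.

Our subject is the \textit{de Branges--Rovnyak space} $\cH(b)$, where $b$ is in the closed unit ball of $H^\infty$. Its reproducing kernel is
\[
k_w^b(z)=\frac{1-\ol{b(w)}b(z)}{1-\ol wz},\qquad z,w\in\bD.
\]
For an inner function $I$ this is the model space $K_I=H^2\ominus IH^2$, whose multipliers are constant \cite{Cr}. The natural setting for the Smirnov property is therefore the \textit{non-extreme} case, $\log(1-|b|^2)\in L^1(\bT)$. Then there is an outer function $a$, the \textit{Pythagorean mate} of $b$, with $|a|^2+|b|^2=1$ a.e.\ on the unit circle $\bT$. Multipliers are now abundant: the polynomials are multipliers and are dense in $\cH(b)$, and $aH^\infty\subset\cM(\cH(b))$. In particular, each $f\in\cH(b)$ is a quotient of two multipliers with an outer denominator. The difficulty is to make the denominator cyclic.

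Only special spaces $\cH(b)$ have a complete Pick kernel \cite{Chu}. Nevertheless Fricain, Hartmann, Ross and Timotin \cite{FHRT} proved the Smirnov property for every rational non-inner $b$. Their work leaves open whether it holds for every non-extreme $b$, and we know of no earlier counterexample. We answer this question in the negative, and we locate the failure exactly in two classes of symbols.

The first class consists of those $b$ for which
\begin{equation}\label{contact}
1-|b|^2\simeq|p|^2\quad\text{a.e. on }\bT,\qquad p(z)=\prod_{j=1}^l(z-\zeta_j)^{m_j},
\end{equation}
where $\zeta_1,\dots,\zeta_l\in\bT$ are distinct and the $m_j$ are positive integers. This class contains every non-inner $b$ of norm one that is rational or, as in \cite{TZ}, analytic across $\bT$. It is also stable under multiplication by inner functions. If $I$ is inner, with zeros $(\lambda_n)$ and singular measure $\tau$, its \textit{Ahern--Clark sums} at $\zeta\in\bT$ are
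\[
S_k(I,\zeta):=\sum_n\frac{1-|\lambda_n|^2}{|\zeta-\lambda_n|^k}+\int_\bT\frac{d\tau(\xi)}{|\zeta-\xi|^k}.
\]
Our main result reads as follows.

\begin{thm}\label{main}
Let $b$ satisfy \eqref{contact} and let $I$ be its inner factor. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\cH(b)$ has the Smirnov property.
\item $I\in N^+(\cH(b))$.
\item For every $1\le j\le l$, either $S_2(I,\zeta_j)=\infty$ or $S_{4m_j}(I,\zeta_j)<\infty$.
\end{enumerate}
\end{thm}

For rational $b$ all these sums are finite, and we recover the theorem of \cite{FHRT}. For a counterexample, let $B$ be the Blaschke product with zeros $\lambda_n=(1-n^{-4})e^{i/n}$, $n\ge2$, and put
\[
b(z)=B(z)\,\frac{1+z}{2}.
\]
Here $p(z)=z-1$ and $|1-\lambda_n|\simeq1/n$, so $S_2(B,1)<\infty$ and $S_4(B,1)=\infty$. Thus $B$ lies in $\cH(b)$ but not in $N^+(\cH(b))$. By \cite{AHMR}, no equivalent norm gives this space a normalized complete Pick kernel.

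The proof develops an idea that Hartmann and Lamberti \cite{HL} used to describe interpolating sequences for rational $b$. They showed that a function in $pH^2+\{\text{polynomials}\}$ can stay away from its value at $\zeta_j$ along a Carleson sequence tending to $\zeta_j$ only if an Ahern--Clark sum of order $2m_j$ converges. Conversely, convergence of these sums produces multipliers. In our problem no sequence is given. We extract one from a Clark measure of $I$ by a stopping time, and this step doubles the exponent.

The Smirnov property can also fail for outer $b$. Recall that the \textit{Clark measure} $\mu_\alpha$ of $b$ at $\alpha\in\bT$ is the positive measure whose Poisson integral is $(1-|b|^2)/|\alpha-b|^2$.

\begin{thm}\label{main_clark}
Let $b$ be non-extreme, let $\alpha\in\bT$, and write $d\mu_\alpha=w\,dm+d\sigma$ with $\sigma$ singular.
\begin{enumerate}[label=(\alph*)]
\item If $\cH(b)$ has the Smirnov property, then $\sigma$ is purely atomic.
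\item Suppose that $w\simeq1$. Then $\cH(b)$ has the Smirnov property if and only if $\sigma=\sum_ns_n\delta_{t_n}$, with distinct $t_n$ and $s_n>0$, and
\begin{equation}\label{atoms}
\sum_{k\ne n}\frac{s_k}{|t_k-t_n|^2}<\infty\quad\text{for every }n.
\end{equation}
\end{enumerate}
\end{thm}

Part (b) covers $b=(1+\Theta)/2$ for every non-constant inner $\Theta$: for $\alpha=1$ we have $w=1$, and $\sigma$ is twice the Clark measure of $\Theta$ at $1$. Part (a) gives counterexamples that are invertible in the disk algebra (Remark \ref{continuous}). We do not obtain a criterion covering all non-extreme $b$.

Finally we let the inner factor be random. Fix radii $r_n\in[0,1)$ with $\sum_n(1-r_n)<\infty$. Let $\Lambda=(r_ne^{i\vartheta_n})_n$, where the $\vartheta_n$ are independent and uniform on $[0,2\pi]$, and let $B_\Lambda$ be the associated Blaschke product.

\begin{thm}\label{main_random}
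Let $b_0$ be an outer function satisfying \eqref{contact}, and let $M=\max_jm_j$. Then
\[
\bP\big(\cH(B_\Lambda b_0)\text{ has the Smirnov property}\big)=
\begin{dcases}
1&\text{if }\sum_n(1-r_n)^{\frac12}=\infty,\\
1&\text{if }\sum_n(1-r_n)^{\frac1{4M}}<\infty,\\
0&\text{otherwise.}
\end{dcases}
\]
\end{thm}

\begin{rem}
This law is not monotone in the radii. If $1-r_n=n^{-\beta}$ with $\beta>1$, the Smirnov property fails almost surely exactly when $2<\beta\le4M$.
\end{rem}

\subsection{Notation}
The symbol $\lesssim$ denotes an inequality up to a constant independent of the running variables, and $\simeq$ denotes two such inequalities. We write $dm$ for normalized Lebesgue measure on $\bT$, $|J|$ for the length of an arc $J$, and $P_k$ for the polynomials of degree at most $k$, with $P_{-1}=\{0\}$. The Toeplitz operator with symbol $u$ is $T_u$. Values at points of $\bT$ are radial limits.

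\section{Preliminaries}

\subsection{de Branges--Rovnyak spaces and local Dirichlet spaces}
For $p$ as in \eqref{contact}, of degree $d$, let
\[
\cD_p:=pH^2\oplus P_{d-1},\qquad \|pg+q\|^2:=\|g\|_{H^2}^2+\|q\|_{H^2}^2.
\]
For $p=(z-\zeta)^N$ this is the local Dirichlet space $\cD_\zeta^N$ of order $N$ from \cite{LGR}. We put $\cD_\zeta^0=H^2$. A function $pg+q$ has the value $q(\zeta_j)$ at $\zeta_j$. Hermite interpolation and partial fractions give $\cD_p=\bigcap_j\cD_{\zeta_j}^{m_j}$. Polynomials multiply $\cD_p$, so the identity $\varphi(pg+q)=p\varphi g+q\varphi$ shows that
\[
\cM(\cD_p)=\cD_p\cap H^\infty.
\]
The usual growth estimate in $H^2$ gives
\begin{equation}\label{growth}
(1-|z|)|f(z)|^2\lesssim\big(1-|z|+|z-\zeta|^{2N}\big)\|f\|^2_{\cD_\zeta^N},\qquad z\in\bD.
\end{equation}

The following facts can be found in \cite{Sa} and \cite{FM}.

\begin{thm}\label{facts}
Let $b$ be non-extreme, with Pythagorean mate $a$.
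\begin{enumerate}[label=(\alph*)]
\item We have $aH^2\subset\cH(b)\subset H^2$. The polynomials are multipliers and are dense in $\cH(b)$.
\item For $u\in H^\infty$, the operator $T_{\ol u}$ maps $\cH(b)$ to itself with norm at most $\|u\|_\infty$.
\item If $b=Ib_0$ with $I$ inner, then $\cH(b)=K_I\oplus I\cH(b_0)$.
\item If $\inf_\bD(|a|+|b|)>0$, then $\cH(b)=T_{\ol a}H^2$.
\end{enumerate}
\end{thm}

By (b), if $U$ is inner, $f\in H^2$ and $Uf\in\cH(b)$, then $f=T_{\ol U}(Uf)\in\cH(b)$. Consequently a multiplier remains a multiplier when it is divided by an inner function that divides it (compare \cite{LS}).

Now let $b=Ib_0$ satisfy \eqref{contact}, with $b_0$ outer. Then $a/p$ is invertible in $H^\infty$. Moreover $|b_0|$ is bounded below on an arc around each $\zeta_j$, and hence in $\bD$ near $\zeta_j$, because $b_0$ is outer. So (d) applies to $b_0$ and gives $\cH(b_0)=T_{\ol p}H^2$. The latter space is $\cD_p$ (see \cite{CR} and \cite[Section 1]{HL}). Therefore
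\begin{equation}\label{decomp}
\cH(b_0)=\cD_p,\qquad\cH(b)=K_I\oplus I\cD_p,\qquad\cD_p\subset\cH(b).
\end{equation}
The inclusion holds because $f-IT_{\ol I}f\in K_I$ and $T_{\ol I}f\in\cD_p$ for $f\in\cD_p$. It is continuous by the closed graph theorem.

\subsection{Clark measures and Ahern--Clark points}
For a finite positive measure $\nu$ on $\bT$, put
\[
C_\nu h(z)=\int_\bT\frac{h(\xi)}{1-\ol\xi z}\,d\nu(\xi),\qquad
H_\nu(z)=\int_\bT\frac{\xi+z}{\xi-z}\,d\nu(\xi)=2C_\nu1(z)-\nu(\bT).
\]
We write $P[\nu]=\operatorname{Re}H_\nu$ for the Poisson integral, and $\cK_\nu=\{C_\nu h:h\in L^2(\nu)\}$. The next theorem combines the Clark representation \cite[Chapter III]{Sa} with Poltoratski's theorem \cite{Po}. See also \cite{CMR}.

\begin{thm}\label{clark}
Let $b:\bD\to\bD$ be holomorphic, let $\mu$ be its Clark measure at $\alpha$, and let $\sigma$ be the singular part of $\mu$. Then $Vh=(1-\ol\alpha b)C_\mu h$ defines a coisometry from $L^2(\mu)$ onto $\cH(b)$. For each $h\in L^2(\mu)$, the function $Vh$ has radial limit $h(\xi)$ at $\sigma$-almost every $\xi$.
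\end{thm}

In particular, taking boundary values defines a bounded surjection $R:\cH(b)\to L^2(\sigma)$. We also use the theorem of Ahern and Clark \cite{AC}, in the form given in \cite[Chapter 21]{FM}.

\begin{thm}\label{AC}
Let $I$ be inner, $\zeta\in\bT$ and $N\ge1$. Then $S_{2N}(I,\zeta)<\infty$ if and only if $f^{(N-1)}$ is bounded on the radius $[0,\zeta)$ for every $f\in K_I$. If $S_2(I,\zeta)<\infty$, then $I$ and all functions in $K_I$ have radial limits at $\zeta$, and $|I(\zeta)|=1$.
\end{thm}

\subsection{Probability background}
Our only probabilistic input is the following consequence of the three series theorem, proved by Hartmann and Lamberti \cite[Section 4]{HL}.

\begin{thm}\label{random_sum}
Let $\Lambda$ be a random sequence as above, $\zeta\in\bT$ and $N\ge1$ an integer. Then $S_{2N}(B_\Lambda,\zeta)$ is almost surely finite if $\sum_n(1-r_n)^{1/(2N)}<\infty$, and almost surely infinite otherwise.
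\end{thm}

\section{The Smirnov property: proof of Theorem \ref{main}}

Since $I\in\cH(b)$ by \eqref{decomp}, the implication $(i)\Rightarrow(ii)$ is immediate. We will prove $(ii)\Rightarrow(iii)\Rightarrow(i)$. If $I$ is constant, then (iii) holds and (i) is the theorem of \cite{FHRT} for $\cD_p$, so we assume that $I$ is not constant. Set
\[
Z:=\{j:S_2(I,\zeta_j)<\infty\}.
\]
For $j\in Z$, every $f\in\cH(b)$ has a radial limit at $\zeta_j$, by \eqref{decomp} and Theorem \ref{AC}. By the Banach--Steinhaus theorem, $f\mapsto f(\zeta_j)$ is a bounded functional.

We first identify the cyclic multipliers. Results of this kind are due to Fricain and Grivaux \cite{FG} and to Bergman \cite{Be}. We include a proof of the version we need.

\begin{lem}\label{cyclic}
An outer multiplier $\varphi$ of $\cH(b)$ is cyclic if and only if $\varphi(\zeta_j)\ne0$ for every $j\in Z$. Moreover, no cyclic multiplier vanishes at a point $\zeta_j$ with $j\in Z$.
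\end{lem}

\begin{proof}
If a multiplier $\varphi$ vanishes at $\zeta_j$ with $j\in Z$, then $\varphi\cH(b)$ lies in the kernel of evaluation at $\zeta_j$, so $\varphi$ is not cyclic.

Suppose now that $\varphi$ is outer and not cyclic, and let $X$ be the closure of $\varphi\cH(b)$. Since $\varphi H^2$ is dense in $H^2$, we have $pH^2\subset X$. The polynomials in $X$ form an ideal, generated by a divisor $p_1$ of $p$. As polynomials are dense, $p_1$ is not constant and $\cH(b)$ is the direct sum of $X$ and $P_{\deg p_1-1}$. Let $\zeta_j$ be a zero of $p_1$. There is then a bounded functional $\ell$ that vanishes on $X$ and satisfies $\ell(q)=q(\zeta_j)$ for every polynomial $q$. By density, $\ell(zf)=\zeta_j\ell(f)$ for all $f\in\cH(b)$.

Let $\omega=r\zeta_j$ with $0\le r<1$. We can write $f=f(\omega)+(z-\omega)f_\omega$, where $f_\omega=\sum_{k\ge0}\omega^kT_{\ol z}^{k+1}f$. Theorem \ref{facts}(b) gives $\|f_\omega\|\le\|f\|/(1-r)$. Hence
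\[
|f(r\zeta_j)|=|\ell(f)-(1-r)\zeta_j\ell(f_\omega)|\le2\|\ell\|\,\|f\|.
\]
Theorem \ref{AC} now shows that $j\in Z$. Thus $\ell$ and evaluation at $\zeta_j$ are bounded functionals that agree on polynomials, and $\varphi(\zeta_j)=\ell(\varphi)=0$.
\end{proof}

The next lemma restates the Ahern--Clark condition in terms of a Clark measure.

\begin{lem}\label{ACclark}
Suppose that $S_2(I,\zeta)<\infty$, and let $\nu$ be the Clark measure of $I$ at a point $\alpha\ne I(\zeta)$. For every integer $N\ge1$,
\[
S_{2N}(I,\zeta)<\infty\iff\int_\bT\frac{d\nu(\xi)}{|\xi-\zeta|^{2N}}<\infty.
\]
In particular $\nu(\{\zeta\})=0$.
\end{lem}

\begin{proof}
Call a holomorphic function \textit{regular} if its derivative of order $N-1$ is bounded on $[0,\zeta)$. Regular functions form an algebra, and the reciprocal of a zero-free regular function that is bounded below on $[0,\zeta)$ is regular.

By the uniform boundedness principle, all functions in $\cK_\nu$ are regular if and only if $\sup_r\int|\xi-r\zeta|^{-2N}d\nu(\xi)<\infty$. By Fatou's lemma and the inequality $|\xi-\zeta|\le2|\xi-r\zeta|$, this is equivalent to convergence of the integral in the statement.

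Put $u=1-\ol\alpha I$. Then $K_I=u\cK_\nu$, and $|u|$ is bounded above and below on $[0,\zeta)$. Also $u\in\bC+zK_I$ and $1/u\in\bC+\cK_\nu$. So if either of the spaces $K_I$, $\cK_\nu$ consists of regular functions, then $u$ and $1/u$ are regular, and the other space consists of regular functions too. We conclude with Theorem \ref{AC}.
\end{proof}

We come to the main step. The passage from the $H^2$ function $g$ to a convergent sum in the following proof is the argument of \cite[Section 3]{HL}. The points to which it is applied come from a Calder\'on--Zygmund decomposition whose level depends on the distance to $\zeta$.

\begin{lem}\label{stopping}
Let $\nu$ be a finite positive singular measure on $\bT$ with $\nu(\{\zeta\})=0$, and let $N\ge1$ and $0\le L\le N$ be integers. Suppose that some $\psi\in\cD_\zeta^N$ satisfies $\psi(\zeta)\ne0$ and $\psi\cK_\nu\subset\cD_\zeta^L$. Then
\begin{equation}\label{moment}
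\int_\bT\frac{d\nu(\xi)}{|\xi-\zeta|^{2N+2L}}<\infty.
\end{equation}
\end{lem}

\begin{proof}
We may assume that $\psi(\zeta)=1$. By the closed graph theorem, $h\mapsto\psi C_\nu h$ is bounded from $L^2(\nu)$ to $\cD_\zeta^L$. Apply \eqref{growth} and take the supremum over the unit ball of $L^2(\nu)$. This gives
\begin{equation}\label{test}
|\psi(z)|^2P[\nu](z)\lesssim1-|z|+|z-\zeta|^{2L},\qquad z\in\bD.
\end{equation}

For $n\ge1$, let $W_n$ be the set of points $\zeta e^{i\theta}$ with $\theta\in[-2^{1-n},-2^{-n})\cup[2^{-n},2^{1-n})$. Divide $W_n$ into half-open arcs of length $2^{-2Nn}$, which we call \textit{initial}. The \textit{dyadic arcs} of $W_n$ are the initial arcs and those obtained from them by repeated bisection. For a dyadic arc $J\subset W_n$ with midpoint $\xi_J$, set $z_J=(1-|J|)\xi_J$. Then
\[
P[\nu](z_J)\gtrsim\frac{\nu(J)}{|J|},\qquad|z_J-\zeta|\le3\cdot2^{-n},\qquad1-|z_J|\le2^{-2Nn}\le2^{-2Ln}.
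\]
So by \eqref{test} there is a constant $\Gamma$, independent of $n$ and $J$, such that
\begin{equation}\label{heavy}
\nu(J)>\Gamma\,2^{-2Ln}|J|
\end{equation}
implies $|\psi(z_J)|\le1/2$. Let $\cF_n$ be the family of maximal dyadic arcs of $W_n$ satisfying \eqref{heavy}. Since $\nu$ is singular, its dyadic density is infinite $\nu$-almost everywhere. Hence $\cF_n$ covers $W_n$ up to a $\nu$-null set.

Write $\psi=q+(z-\zeta)^Ng$, where $g\in H^2$ and $q$ is a polynomial with $q(\zeta)=1$. There is $n_0$ such that $|q(z_J)|\ge3/4$ whenever $J\in\cF_n$ and $n\ge n_0$. For these arcs,
\[
|g(z_J)|\ge\frac1{4|z_J-\zeta|^N}\gtrsim2^{Nn}.
\]
The arcs in $\bigcup_n\cF_n$ are pairwise disjoint, so $\sum_J|J|\delta_{z_J}$ is a Carleson measure. It follows that
\begin{equation}\label{carleson}
\sum_{n\ge n_0}2^{2Nn}\sum_{J\in\cF_n}|J|\lesssim\|g\|_{H^2}^2<\infty.
\end{equation}

An initial arc in $\cF_n$ contributes $1$ to this sum. Thus there is $n_1\ge n_0$ such that $\cF_n$ contains no initial arc for $n\ge n_1$. Each $J\in\cF_n$ then has a parent that violates \eqref{heavy}, whence $\nu(J)\le2\Gamma\,2^{-2Ln}|J|$. By \eqref{carleson},
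\[
\sum_{n\ge n_1}2^{(2N+2L)n}\nu(W_n)\le2\Gamma\sum_{n\ge n_1}2^{2Nn}\sum_{J\in\cF_n}|J|<\infty.
\]
Since $\nu(\{\zeta\})=0$, this proves \eqref{moment}.
\end{proof}

\begin{lem}\label{necessity}
Let $j\in Z$. If $\varphi\in H^\infty$, $I\varphi\in\cM(\cH(b))$ and $\varphi(\zeta_j)\ne0$, then $S_{4m_j}(I,\zeta_j)<\infty$.
\end{lem}

\begin{proof}
Write $\zeta=\zeta_j$ and $N=m_j$. By \eqref{decomp}, $\cH(b)\cap IH^2=I\cD_p$. Therefore
\[
\varphi\cH(b)\subset\cD_p\subset\cD_\zeta^N.
\]
Let $\nu$ be the Clark measure of $I$ at a point $\alpha\ne I(\zeta)$, and put $\psi=\varphi\,(1-\ol\alpha I)$. As $1-\ol\alpha I\in\cH(b)$, we have $\psi\in\cD_\zeta^N$. Moreover $\psi(\zeta)\ne0$ and $\psi\cK_\nu=\varphi K_I\subset\cD_\zeta^N$. The measure $\nu$ is singular and has no atom at $\zeta$. Lemma \ref{stopping} with $L=N$ gives $\int|\xi-\zeta|^{-4N}d\nu<\infty$, and Lemma \ref{ACclark} finishes the proof.
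\end{proof}

If (ii) holds, there is a cyclic multiplier $\varphi$ such that $I\varphi$ is a multiplier. Lemmas \ref{cyclic} and \ref{necessity} then give (iii).

\begin{rem}
Suppose that (iii) fails at $\zeta_j$. The closed shift-invariant subspace $I\cD_p$ of $\cH(b)$ contains $I$, and $I(\zeta_j)\ne0$. By Lemma \ref{necessity}, every multiplier in this subspace vanishes at $\zeta_j$. So the subspace is not generated by multipliers, in contrast with the complete Pick case \cite{MT}.
\end{rem}

It remains to prove $(iii)\Rightarrow(i)$. Our denominators are built from reciprocals of functions with positive real part, as in the proof of the Smirnov property in \cite{AHMR}. We use the identity
\[
\frac1{1-\ol\xi z}=\sum_{i=0}^{k-1}\frac{\xi(z-\zeta)^i}{(\xi-\zeta)^{i+1}}+\frac{(z-\zeta)^k}{(\xi-\zeta)^k}\,\frac1{1-\ol\xi z},\qquad\xi\in\bT\setminus\{\zeta\}.
\]
If $\nu(\{\zeta\})=0$ and $h/(\xi-\zeta)^k\in L^1(\nu)$, integration gives
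\begin{equation}\label{taylor}
C_\nu h\in P_{k-1}+(z-\zeta)^k\,C_\nu\Big(\frac h{(\xi-\zeta)^k}\Big).
\end{equation}

\begin{lem}\label{E}
Let $N\ge1$, let $\nu$ be a positive measure with $\int|\xi-\zeta|^{-2N}d\nu<\infty$, and let $c\in\bR$. Then $E=1/(1+ic+H_\nu)$ is outer, and
\[
|E|\le\frac1{1+P[\nu]},\qquad E\cK_\nu\subset H^2,\qquad E\in\cD_\zeta^N,\qquad E(\zeta)\ne0.
\]
\end{lem}

\begin{proof}
We may assume that $\nu\ne0$. Since $\operatorname{Re}(1/E)=1+P[\nu]$, the function $E$ is outer and satisfies the first estimate. The function $1-2E$ maps $\bD$ into $\bD$, and its Clark measure at $1$ is $\nu$. Hence $E\cK_\nu\subset H^2$ by Theorem \ref{clark}.

By \eqref{taylor}, $1/E=q+(z-\zeta)^NF$ with $q\in P_{N-1}$ and $F\in\cK_\nu$. Here
\[
q(\zeta)=1+ic+\int_\bT\frac{\xi+\zeta}{\xi-\zeta}\,d\nu(\xi)\in1+i\bR.
\]
So there are polynomials $q_1,q_2$ with $qq_1=1+(z-\zeta)^Nq_2$. Multiplying the expression for $1/E$ by $q_1E$, we obtain
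\[
q_1=E+(z-\zeta)^N(q_2E+q_1EF).
\]
Since $EF\in H^2$, this shows that $E\in\cD_\zeta^N$ and $E(\zeta)=q_1(\zeta)\ne0$.
\end{proof}

The following consequence is essentially the theorem of \cite{FHRT}.

\begin{cor}\label{truncate}
Given finitely many $F_i\in\cD_p$, there is an outer function $E\in\cD_p\cap H^\infty$ such that $E(\zeta_j)\ne0$ for all $j$ and $EF_i\in\cD_p\cap H^\infty$ for all $i$.
\end{cor}

\begin{proof}
Write $F_i=pg_i+q_i$, and apply Lemma \ref{E} at each $\zeta_j$ with $N=m_j$, $c=0$ and $d\nu=\sum_i|pg_i|^2dm$. Then $E\in\cD_p\cap H^\infty$, so $EF_i\in\cD_p$. Also $|Epg_i|\le|pg_i|/(1+|pg_i|^2)\le1$ a.e.\ on $\bT$, so $EF_i$ is bounded.
\end{proof}

We can now prove a converse of Lemma \ref{stopping}.

\begin{lem}\label{converse}
Let $N\ge1$ and $0\le L\le N$, and suppose that $\nu$ satisfies \eqref{moment}. Then there is $\psi\in\cD_\zeta^N\cap H^\infty$ with $\psi(\zeta)\ne0$ and $\psi\cK_\nu\subset\cD_\zeta^L$.
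\end{lem}

\begin{proof}
Let $d\widetilde\nu=|\xi-\zeta|^{-2L}d\nu$ and $\psi=1/(1+H_{\widetilde\nu})$. By Lemma \ref{E}, $\psi\in\cD_\zeta^N\cap H^\infty$, $\psi(\zeta)\ne0$ and $\psi\cK_{\widetilde\nu}\subset H^2$. For $h\in L^2(\nu)$, put $\widetilde h=h\,(\ol\xi-\ol\zeta)^L$. Then $\widetilde h\in L^2(\widetilde\nu)$ and $\widetilde h\,d\widetilde\nu=h(\xi-\zeta)^{-L}d\nu$. Hence \eqref{taylor} yields
\[
\psi C_\nu h\in\psi P_{L-1}+(z-\zeta)^L\psi\,C_{\widetilde\nu}\widetilde h\subset\cD_\zeta^L.\qedhere
\]
\end{proof}

\begin{lem}\label{sufficiency}
If condition (iii) of Theorem \ref{main} holds, then $\cH(b)$ has the Smirnov property.
\end{lem}

\begin{proof}
Consider the linear space
\[
\cJ:=\{\psi\in H^\infty:\psi\cH(b)\subset\cD_p\}.
\]
It contains $p$ and is stable under multiplication by $\cD_p\cap H^\infty$. By \eqref{decomp}, $\cJ\subset\cM(\cH(b))$. By Theorem \ref{facts}(b) applied to $\cH(b_0)=\cD_p$, the outer factor of a non-zero element of $\cJ$ belongs to $\cJ$.

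Fix $j\in Z$ and write $\zeta=\zeta_j$, $N=m_j$. Let $\nu$ be the Clark measure of $I$ at a point $\alpha\ne I(\zeta)$. By (iii) and Lemma \ref{ACclark}, $\nu$ satisfies \eqref{moment} with $L=N$. Let $\psi_0$ be the function given by Lemma \ref{converse}. We have $1-\ol\alpha I=2/(1+ic+H_\nu)$ for some real $c$, so $I\in\cD_\zeta^N$ by Lemma \ref{E}. Thus $I$ and $\psi_0$ are multipliers of $\cD_\zeta^N$, and
\[
\psi_0\cH(b)=(1-\ol\alpha I)\psi_0\cK_\nu+\psi_0I\cD_p\subset\cD_\zeta^N.
\]
Put $\psi_j=\psi_0\,p/(z-\zeta_j)^{m_j}$. This function maps $\cH(b)$ into $\cD_{\zeta_j}^{m_j}$, and into $(z-\zeta_i)^{m_i}H^2$ for $i\ne j$. Hence $\psi_j\in\cJ$. Moreover $\psi_j(\zeta_j)\ne0$, and $\psi_j(\zeta_i)=0$ for $i\ne j$.

Let $\psi\in\cJ$ be the outer factor of $p+\sum_{j\in Z}\psi_j$. Removing an inner factor does not decrease the modulus in $\bD$, so $\psi(\zeta_j)\ne0$ for $j\in Z$.

Now let $f\in\cH(b)$. Then $\psi f\in\cD_p$, and we apply Corollary \ref{truncate} to this function. With the resulting $E$, both
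\[
\varphi:=\psi\cdot E\psi\qquad\text{and}\qquad\varphi f=\psi\cdot E\psi f
\]
belong to $\cJ$, and so are multipliers of $\cH(b)$. Finally, $\varphi$ is outer and $\varphi(\zeta_j)\ne0$ for $j\in Z$. By Lemma \ref{cyclic}, $\varphi$ is cyclic.
\end{proof}

\section{Clark measures: proof of Theorem \ref{main_clark}}

Replacing $b$ by $\ol\alpha b$, we may assume that $\alpha=1$. We use the operators $V$ and $R$ of Section 2.2. Since $1\in\cH(b)$, a multiplier $\varphi$ has boundary values $\sigma$-almost everywhere, and $R(\varphi f)=\varphi Rf$. As $R$ is onto, a cyclic multiplier is non-zero $\sigma$-almost everywhere.

The following inequality shows that multipliers are nearly constant wherever the singular part of $\mu_1$ dominates.

\begin{lem}\label{rigid}
For every $\varphi\in\cM(\cH(b))$ and $z\in\bD$,
\[
\int_\bT|\varphi(z)-\varphi(\xi)|^2\frac{1-|z|^2}{|\xi-z|^2}\,d\sigma(\xi)\le\|\varphi\|_{\cM(\cH(b))}^2\,P[w\,dm](z).
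\]
\end{lem}

\begin{proof}
Let $h\in L^2(\sigma)\subset L^2(\mu_1)$ have norm one. We can write $\varphi Vh=Vg$ with $\|g\|_{L^2(\mu_1)}\le\|\varphi\|_{\cM(\cH(b))}$. Taking boundary values, we see that $g=\varphi h$ $\sigma$-almost everywhere. Division by $1-b(z)$ then gives
\[
\int_\bT\frac{(\varphi(z)-\varphi(\xi))h(\xi)}{1-\ol\xi z}\,d\sigma(\xi)=\int_\bT\frac{g(\xi)w(\xi)}{1-\ol\xi z}\,dm(\xi).
\]
Apply the Cauchy--Schwarz inequality on the right, and take the supremum over $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_clark}(a)]
Suppose that the continuous part $\sigma_c$ of $\sigma$ is non-zero. Let $X$ be a Borel set of Lebesgue measure zero such that $\sigma_c=\sigma|_X$.

For $\sigma_c$-almost every $\xi$ we have $P[\sigma_c](r\xi)\to\infty$ as $r\to1$, and $\int_Jw\,dm=o(\sigma_c(J))$ as the arc $J$ centered at $\xi$ shrinks to $\xi$. The Poisson kernel is a positive mixture of indicator functions of such arcs. Therefore
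\[
P[w\,dm](r\xi)\big/P[\sigma_c](r\xi)\longrightarrow0\qquad\text{for }\sigma_c\text{-almost every }\xi.
\]
Put $\varepsilon_k=2^{-k-1}$ for $k\ge1$. We can choose radii $\rho_k\uparrow1$ such that
\begin{equation}\label{ratio}
P[w\,dm](\rho_k\xi)\le\frac{\varepsilon_k}kP[\sigma_c](\rho_k\xi)
\end{equation}
for all $\xi$ outside a set of $\sigma_c$-measure at most $2^{-k}$. By the Borel--Cantelli lemma, for $\sigma_c$-almost every $\xi$ this inequality holds for all large $k$.

Partition $\bT$ into finitely many arcs so short that, whenever $|z|=\rho_k$, the Poisson kernel at $z$ varies by a factor of at most $2$ on each of them. Since $\sigma_c$ has no atoms, each such arc $J$ contains a Borel subset of $X$ of measure $\varepsilon_k\sigma_c(J)$. Let $A_k$ be the union of these subsets, and let $A=\bigcup_kA_k$. Then $\sigma_c(A)\le\frac12\sigma_c(\bT)$, and
\[
P[\sigma|_A](z)\ge\frac{\varepsilon_k}2P[\sigma_c](z),\qquad|z|=\rho_k.
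\]
If a multiplier $\chi$ vanishes $\sigma$-almost everywhere on $A$, Lemma \ref{rigid} and \eqref{ratio} give
\[
|\chi(\rho_k\xi)|^2\le\frac2k\|\chi\|^2_{\cM(\cH(b))}
\]
for $\sigma_c$-almost every $\xi$ and all large $k$. Hence $\chi$ vanishes $\sigma$-almost everywhere on $X$.

Now take $f=V1_{X\setminus A}\in\cH(b)$, and suppose that $\varphi$ and $\chi=\varphi f$ are multipliers. Then $\chi$ vanishes $\sigma$-almost everywhere on $A$, and hence on $X$. So $\varphi$ vanishes $\sigma$-almost everywhere on $X\setminus A$, a set of positive measure. Thus $\varphi$ is not cyclic, and $f\notin N^+(\cH(b))$.
\end{proof}

\begin{rem}\label{continuous}
Let $\sigma$ be a non-zero continuous measure carried by a closed set $F\subset\bT$ of Lebesgue measure zero. As in Fatou's construction of peak functions, choose an integrable $w\ge2$ that is $C^1$ off $F$ and tends to $+\infty$ at $F$. Put $d\mu=w\,dm+d\sigma$ and $b=(H_\mu-1)/(H_\mu+1)$. Then $b$ is continuous on $\ol\bD$, and $|b|\ge1/3$. It is non-extreme because $1-|b|^2=w|1-b|^2$ a.e. By part (a), $\cH(b)$ does not have the Smirnov property.
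\end{rem}

\begin{proof}[Proof of Theorem \ref{main_clark}(b)]
Since $w\simeq1$, we have $\cK_{w\,dm}=H^2$. Theorem \ref{clark} therefore gives
\begin{equation}\label{decomp2}
\cH(b)=(1-b)(H^2+\cK_\sigma),\qquad\ker R=(1-b)H^2.
\end{equation}
If $\sigma=0$, the multiplier algebra is $H^\infty$, outer multipliers are cyclic, and the Smirnov property is classical. So assume that $\sigma\ne0$. By part (a), we may also assume that $\sigma=\sum_ns_n\delta_{t_n}$. Put
\[
\sigma_n=\sigma-s_n\delta_{t_n},\qquad e_n=V1_{\{t_n\}}=\frac{s_n(1-b)}{1-\ol{t_n}z}.
\]
Then $e_n(t_k)$ equals $1$ for $k=n$ and $0$ otherwise.

Suppose first that the Smirnov property holds, and fix $n$. There is a cyclic multiplier $\varphi$ such that $\chi=\varphi e_n$ is a multiplier. We have $\chi(t_n)\ne0$, and $\chi(t_k)=0$ for $k\ne n$. Thus $(\chi-\chi(t_n))e_n$ lies in $\ker R$, and so does $\chi Vh$ for every $h\in L^2(\sigma_n)$. By \eqref{decomp2}, this means that $\chi\in\cD_{t_n}^1$ and $\chi\cK_{\sigma_n}\subset H^2$. Lemma \ref{stopping} with $N=1$ and $L=0$ gives \eqref{atoms}.

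Conversely, assume \eqref{atoms} and let $f\in\cH(b)$. Fix $n$. By Lemma \ref{converse}, there is $\psi\in\cD_{t_n}^1\cap H^\infty$ with $\psi(t_n)\ne0$ and $\psi\cK_{\sigma_n}\subset H^2$. We use the decomposition
\[
Y:=H^2+\cK_\sigma=H^2+\cK_{\sigma_n}+\frac{\bC}{z-t_n}.
\]
If $u\in\cD_{t_n}^1\cap H^\infty$, then $\psi uY\subset H^2+\bC/(z-t_n)\subset Y$, so $\psi u$ is a multiplier of $\cH(b)$. This multiplier vanishes at $t_k$ for $k\ne n$, because $\psi ue_k\in(1-b)H^2=\ker R$.

The same decomposition gives $(z-t_n)\psi Y\subset\cD_{t_n}^1$. Both $1/(1-b)$ and $f/(1-b)$ lie in $Y$, and therefore
\[
F:=\frac{(z-t_n)\psi}{1-b}\qquad\text{and}\qquad Ff
\]
belong to $\cD_{t_n}^1$. Since $F$ is a non-zero constant multiple of $\psi/e_n$, we have $F(t_n)\ne0$. Apply Corollary \ref{truncate} to $F$ and $Ff$, with $p=z-t_n$, and put $\varphi_n=\psi EF$. Then $\varphi_n$ and $\varphi_nf$ are multipliers of $\cH(b)$. Moreover $\varphi_n(t_n)\ne0$, and $\varphi_n(t_k)=0$ for $k\ne n$.

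Choose $c_n>0$ so small that $\sum_nc_n\varphi_n$ and $\sum_nc_n\varphi_nf$ converge absolutely in multiplier norm. The first sum is non-zero at every $t_n$. Let $\varphi$ be its outer factor. By the observation following Theorem \ref{facts}, $\varphi$ and $\varphi f$ are multipliers, and $\varphi(t_n)\ne0$ for all $n$.

Since $\varphi$ is outer, the closure of $\varphi\cH(b)$ contains $(1-b)H^2=\ker R$. Its image under the surjection $R$ contains $\varphi L^2(\sigma)$, which is dense in $L^2(\sigma)$. Hence this closure is all of $\cH(b)$, and $f\in N^+(\cH(b))$.
\end{proof}

\section{Random symbols: proof of Theorem \ref{main_random}}

The function $b=B_\Lambda b_0$ satisfies \eqref{contact} and has inner factor $B_\Lambda$. So it suffices to compute the probability of condition (iii) of Theorem \ref{main}. We apply Theorem \ref{random_sum} at the finitely many points $\zeta_j$.

If $\sum_n(1-r_n)^{1/2}=\infty$, then almost surely $S_2(B_\Lambda,\zeta_j)=\infty$ for all $j$, and (iii) holds.

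If $\sum_n(1-r_n)^{1/(4M)}<\infty$, then almost surely $S_{4M}(B_\Lambda,\zeta_j)<\infty$ for all $j$. Since $m_j\le M$, also $S_{4m_j}(B_\Lambda,\zeta_j)<\infty$, and again (iii) holds.

In the remaining case, choose $j$ with $m_j=M$. Almost surely $S_2(B_\Lambda,\zeta_j)<\infty$ and $S_{4m_j}(B_\Lambda,\zeta_j)=\infty$, so (iii) fails. \qed

\end{document}
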